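# The exact region of Kendall's tau, Spearman's rho and Spearman's footrule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which triples of values Spearman's footrule φ, Kendall's τ and Spearman's ρ can take on a bivariate copula. For given φ and τ, the possible values of ρ form an interval. We find its lower endpoint explicitly. Its upper endpoint is the value of an explicit finite-dimensional polynomial optimization problem. We also prove two closed-form inequalities linking all three coefficients. One strengthens Daniels' inequality and is exact on more than two thirds of the (φ,τ)-region. The other strengthens the sharp upper bound for ρ in terms of φ.

## 1. Introduction

Let $(U,V)$ and $(U',V')$ be independent with copula $C$. Put
$$I=P(U<U',\,V>V')=\frac{1-\tau}4,\qquad D=E|V-U|=\frac{1-\phi}3,\qquad H=E(V-U)^2=\frac{1-\rho}6 .$$
We study the set $\Omega$ of all triples $(\phi(C),\tau(C),\rho(C))$. Equivalently, we study the possible joint limits of the three classical measures of disarray of a permutation $\pi\in S_n$:
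$$n^{-2}\operatorname{inv}(\pi),\qquad n^{-2}\sum|\pi(i)-i|,\qquad n^{-3}\sum(\pi(i)-i)^2. \tag{1}$$

### Previous results

The three coordinate projections of $\Omega$ are known.

* **τ and ρ.** Daniels [3] proved $|3\tau-2\rho|\le1$. Durbin and Stuart [5] proved $1\pm\rho\ge\frac12(1\pm\tau)^2$. The exact region was found by Schreyer, Paulin and Trutschnig [13].
* **φ and τ.** By Diaconis and Graham [4] and Kokol Bukovšek and Stopar [10], the region is the triangle
$$\mathbb T=\{-\tfrac12\le\phi\le1,\ \ \tfrac{4\phi-1}3\le\tau\le\tfrac{2\phi+1}3\},$$
that is, $D/2\le I\le D\le1/2$.
* **φ and ρ.** Kokol Bukovšek and Stopar [11] proved the sharp bound $\rho\ge\frac{2\sqrt3}9(1+2\phi)^{3/2}-1$ and the estimate $\rho\le1-\frac23(1-\phi)^2$. After progress in [15], Ansari and Rockel [1] found the exact maximum
$$\bar\rho(\phi)=1-6\ell(2D-\ell)-\frac{4|D-\ell|^{3/2}}{\sqrt{N(N+1)}}.$$
Here $D\in[\frac1{2N+2},\frac1{2N}]$, $\ell$ is an endpoint of this interval nearest to $D$, and $\bar\rho(1)=1$.

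The region of ρ and Gini's γ was found in [2]. Regions for three coefficients are known for $(\beta,\phi,\gamma)$ [9], $(\phi,\gamma,\tau)$ [8] and $(\beta,\phi,\tau)$ [6], where β is Blomqvist's coefficient. To our knowledge, none has been determined for a triple of these five coefficients that contains ρ.

### New results

For $0<s\le1$ let $k=\lfloor1/s\rfloor$ and
$$q(s)=\frac1{k+1}\Big(1+\sqrt{\tfrac{(k+1)s-1}{k}}\Big),\qquad g(s)=kq(s)^3+(1-kq(s))^3 .$$
With $q(0)=g(0)=0$, both functions are continuous on $[0,1]$. The *standard list* $(q,\dots,q,1-kq)$ has sum $1$, sum of squares $s$ and sum of cubes $g(s)$.

Throughout, we write
$$c=\sqrt{\tfrac{1+2\phi}3},\quad a=\tfrac{1-c}2,\quad b=\tfrac{1+c}2,\quad S=\tfrac{1+\tau}2,\quad Q=\tfrac{1+\rho}2,\quad \Delta=1+2\phi-3\tau .$$
Thus $D=2ab$, $S=1-2I$ and $Q=1-3H$. On $\mathbb T$ we have $S\ge c^2$ and $0\le\Delta\le3$.

Let $F(c,S)$ be the least value in the following two families, where $x,y\in[0,1]$:
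$$\begin{aligned}
&\text{(I)}&&a^3g(x)+b^3g(y),&&\text{where } a^2x+b^2y=S\text{ and } b\,q(y)\ge c;\\
&\text{(II)}&&a^3g(x)+a^3g(y)+c^3,&&\text{where } a^2x+a^2y+c^2=S.
\end{aligned}$$
We have $F(c,c^2)=c^3$. For $S>c^2$ it suffices to test the points where $1/x$ or $1/y$ is an integer at most $2/(S-c^2)$ (Lemma 3). So $F$ is a minimum of finitely many expressions in radicals.

A *W-shuffle* with $n$ blocks is given by $\pi\in S_n$ and weights $u_i\ge0$ with sum 1. Place squares of sides $u_1,\dots,u_n$ from left to right, the $i$-th being the $\pi(i)$-th from the bottom. Spread mass $u_i$ uniformly on the antidiagonal of square $i$. With $d_i=\sum_{\pi(j)<\pi(i)}u_j-\sum_{j<i}u_j$, this copula has
$$\begin{gathered}
I=\tfrac12\sum u_i^2+\sum_{i<j,\ \pi(i)>\pi(j)}u_iu_j,\qquad H=\sum\big(u_id_i^2+\tfrac13u_i^3\big),\\
D=\sum\big(u_i|d_i|+\tfrac12(u_i-|d_i|)_+^2\big).
\end{gathered}\tag{2}$$

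**Theorem 1.** We have
$$\Omega=\{(\phi,\tau,\rho):\ (\phi,\tau)\in\mathbb T,\ \ \rho_-(\phi,\tau)\le\rho\le\rho_+(\phi,\tau)\},$$
where the two boundary functions are as follows.

(a) $\rho_-(\phi,\tau)=2F(c,S)-1$.

(b) If $\Delta=0$, then $\rho_+(\phi,\tau)=\bar\rho(\phi)$. If $\Delta>0$, then $\rho_+(\phi,\tau)$ is the maximum of $1-6H$ in (2) over W-shuffles that have at most $2000/\Delta$ blocks and the prescribed values of $I$ and $D$.

**Theorem 2.** Every copula satisfies
$$\frac{3\tau-1}2+\frac{a\Delta}2\ \le\ \rho\ \le\ \bar\rho(\phi)-\frac{\Delta^2}{18}.$$
The left side equals $\rho_-$ if $\phi\ge-\frac13$ and $\Delta\le12ac$, and also if $\phi\le-\frac13$ and $\Delta\le3b^2$. The right side equals $\rho_+$ if $\Delta=0$, and at all points $(\phi,\tau)=(1-\frac3{2n},\,1-\frac{k+1}{nk})$ with integers $n,k\ge1$.

The stated equality set of the lower bound covers $73/108$ of the area of $\mathbb T$. For example, when $\phi=\tau=0$ the pairwise regions give only $\rho\ge-\frac12$, while the true minimum is $-(3+\sqrt3)/12\approx-0.394$.

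Theorem 1(a) contains the sharp bound of [11], which is $Q\ge c^3$, and that of [13], which is $Q\ge g(S)$. Its proof uses neither.

Part (b) is exact but is not a closed formula, and we do not have one for $\rho_+$ in general. By the Tarski–Seidenberg theorem, it shows that $\rho_+$ is semialgebraic on each set $\{\Delta\ge\varepsilon\}$, $\varepsilon>0$. Together with (a), it makes membership of a rational triple in $\Omega$ decidable.

Since τ is quadratic in the copula, $\Omega$ is not convex, and the transport duality used in [1] does not apply directly. For (a) we relax permutations to directed graphs and show that the extremal graphs are asymptotically semiorders. We then return to copulas through the zeros of chain polynomials. For (b) we bound the rate at which $I$ can be exchanged for $H$, and use this bound to eliminate blocks.

## 2. Preliminaries

The set of copulas is compact, and φ, τ, ρ are continuous and monotone in the pointwise order [12]. The rank permutations of a growing sample from $C$ show that $(I,D,H)$ is a limit of triples (1). They also show that W-shuffles are dense.

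**Scores.** On a probability space with a strict partial order, let $d(v)$ be the mass below $v$ minus the mass above $v$. Then
$$3\int d^2=P(\text{at least two of the three pairs among three random points are comparable}).\tag{3}$$
Indeed, let $\epsilon(v,w)\in\{0,\pm1\}$ record the order, and sum $\epsilon(v,w)\epsilon(v,w')$ over the three choices of $v$ in a triple $\{v,w,w'\}$. By transitivity the sum is 1 if two or three pairs are comparable, and 0 otherwise.

For a copula, regard the points south-east of $(u,v)$ as lying below it. Comparable pairs are then called *inverted*, and the score of $(u,v)$ is $v-u$.

**Three-point rule.** On a circle in $\mathbb R^3$ where $x+y+z$ and $x^2+y^2+z^2$ are fixed, the sum $x^3+y^3+z^3$ has the form $A+B\cos3\vartheta$. Its local minima are exactly the points whose two largest coordinates are equal.

## 3. The lower boundary

### 3.1 Lists

A *$c$-list* is a pair of finite lists of nonnegative numbers. The left list has sum at most $a$. The right list has sum at most $b$ and contains an entry that is at least $c$. Let $p_2$ and $p_3$ be the sums of the squares and of the cubes of all entries.

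Each $c$-list gives a copula. Cut $[0,1]$ into consecutive intervals whose lengths are the left entries, the left deficit, a right entry $\ge c$, the other right entries, and the right deficit. On the interval $[t,t']$ of an entry put $V=U+1-t-t'$. On the deficit intervals put $V=1-U$.

Two points are non-inverted exactly when they lie in the interval of the same entry. Also, $[0,a]$ is mapped onto $[b,1]$, and $V\le U$ on $[a,1]$. Using (3), this copula has
$$D=2ab,\qquad S=p_2,\qquad Q=p_3. \tag{4}$$
Every member of (I) or (II) comes from a $c$-list built from scaled standard lists, with the parameter value 0 giving an empty list. So $Q=F(c,S)$ is attained by a copula with the prescribed φ and τ whenever one of the families is nonempty. With the convention $\min\emptyset=\infty$, compactness shows that $F$ is lower semicontinuous.

**Lemma 3.** If a $c$-list has $p_2\ge S\ge c^2$, then $p_3\ge F(c,S)$. If $S>c^2$, then $F(c,S)$ is attained at a point where $1/x$ or $1/y$ is an integer at most $2/(S-c^2)$.

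*Proof.* If $S=c^2$, then $p_3\ge c^3=F(c,S)$. Let $S>c^2$. Fill the deficits with tiny entries, which raises $p_3$ arbitrarily little. Then split entries, keeping one right entry $\ge c$, until $p_2=S$. Splitting lowers $p_3$.

Now minimize $p_3$ among $c$-lists with these lengths, these sums and $p_2=S$. By the three-point rule, the positive left entries form a scaled standard list. If some right entry exceeds $c$, the same holds on the right, and we are in family (I). Otherwise one right entry equals $c$ and the rule applies to the others, so we are in family (II). This proves the first assertion.

For the second, take a $c$-list from (I) or (II) attaining $F(c,S)$. If the largest right entry equals $c$, set one such entry aside. The largest remaining entry $p$ is at least $S-c^2$. Splitting a small piece off $p$ lowers $p_2$ by some $\eta$ and $p_3$ by $\frac32p\eta$. There are two ways to restore $p_2$.

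* If there is a deficit, add an entry $\sqrt\eta$. This raises $p_3$ by $\eta^{3/2}$.
* If two positive entries $z,z'$ of one list have $z+z'<p$, move mass from the smaller to the larger. This raises $p_3$ by $\frac32(z+z')\eta$.

Either would contradict the first assertion. So there is no deficit, and each list has at most $2/(S-c^2)$ positive entries. Hence every minimizer has $x,y\ge(S-c^2)/2$.

On $(\frac1{k+1},\frac1k)$ we have $g'=\frac32(1-(k-1)q)$, so $g$ is concave there. We can therefore slide a minimizer along its constraint line until $1/x$ or $1/y$ is an integer, or until $bq(y)=c$ in (I). In the last case the list also belongs to (II), and we continue there. ∎

### 3.2 From copulas to semiorders

A *semiorder* consists of consecutive intervals (*cells*) $1,\dots,n$ of lengths $u_i>0$, and integers $0=\lambda(0)\le\lambda(1)\le\dots\le\lambda(n)$ with $\lambda(i)<i$ for $i\ge1$. Points of cells $j\le i$ are *tied* if $j>\lambda(i)$. Untied points are ordered as on the real line.

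If two points are tied, then all points between them are mutually tied. The points tied with $v$ form an interval $[L(v),R(v)]$, and $L$ and $R$ are nondecreasing. We ignore endpoints of cells and subdivide cells freely.

For an interval $A$, let $S_A$ be the measure of the tied pairs in $A^2$. Let $Q_A$ be the measure of the triples in $A^3$ that contain at least two tied pairs. For a semiorder on $[0,1]$ the score is $d=L+R-1$, and (3) gives $Q_{[0,1]}=1-3\int d^2$.

**Lemma 4.** For every copula there is a sequence of semiorders on $[0,1]$ with
$$\int|d|\to D,\qquad \liminf S_{[0,1]}\ge S,\qquad \limsup Q_{[0,1]}\le Q .$$

*Proof.* Take permutations $\pi\in S_n$ whose triples (1) converge to $(I,D,H)$. Draw an arc $i\to j$ for each inversion $i<j$. The score $d_i$, defined as out-degree minus in-degree, is then $\pi(i)-i$.

Consider all loopless digraphs on $n$ vertices with the same $\sum|d_i|$ and no more arcs. Call one *extremal* if it maximizes $\sum d_i^2$ and, subject to this, has the fewest arcs. Choose an extremal digraph that minimizes $\sum\deg(i)^2$, where $\deg$ is the total degree.

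*Every extremal digraph is a strict partial order.* A 2-cycle could be deleted. A path $x\to y\to z$ with $x\ne z$ and $x\not\to z$ could be replaced by $x\to z$. Both operations keep the scores and use fewer arcs. In particular, $x\to y$ implies $d_x>d_y$.

*Neighbourhoods are nested.* Suppose $x\to y$ and $x'\to y'$, but $x\not\to y'$ and $x'\not\to y$. By transitivity the four vertices are distinct. Exchanging the two heads gives another extremal digraph, so
$$\min(d_x,d_{x'})>\max(d_y,d_{y'}).$$
By symmetry we may assume that either $d_x\ge d_{x'}>0$ or $d_y\le d_{y'}<0$. Replace $x'\to y'$ by $x\to y'$ in the first case, and by $x'\to y$ in the second. This keeps $\sum|d_i|$ and raises $\sum d_i^2$, a contradiction. So the out-neighbourhoods form a chain under inclusion, and so do the in-neighbourhoods.

*If $y$ has larger in-degree and larger out-degree than $v$, then both differences equal 1.* Choose $x\to y\to z$ with $x\not\to v$ and $v\not\to z$. Transitivity gives $v\ne x,z$. Rerouting this path through $v$ preserves extremality and changes $\sum\deg^2$ by $8-4(\deg y-\deg v)$. Hence $\deg y-\deg v\le2$.

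Number the vertices by decreasing in-degree, breaking ties by increasing out-degree $o_i$. The out-neighbourhood of $i$ is then $\{1,\dots,o_i\}$, with $o_i<i$. Moreover $o_j\le o_i+1$ for $j<i$. Put $\lambda(i)=\max_{j\le i}o_j$ and $u_i=1/n$. Passing to this semiorder adds at most $n$ arcs, which changes the three normalized quantities by $O(1/n)$. ∎

### 3.3 Zeros of the chain polynomial

Chain polynomials of semiorders are known to have only real zeros [14]. We need a refinement, which we prove directly.

**Lemma 5.** For a semiorder on $[0,a]$ there are positive numbers $x_1,\dots,x_m$ with
$$\sum x_i=a,\qquad\sum x_i^2=S_{[0,a]},\qquad\sum x_i^3\le Q_{[0,a]}$$
and with the following property. Suppose $[a-l,a]$ is a union of mutually tied cells. Let $w$ be the area of the tied pairs $(v,v')$ with $v<a-l<v'$. Then some probability measure on $\{0,x_1,\dots,x_m\}$ has mean $l$ and second moment $l^2+w$.

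*Proof.* Let $P_k(z)=\sum_A\prod_{i\in A}(-u_iz)$, where $A$ ranges over the pairwise untied subsets of $\{1,\dots,k\}$. Then $P_0=1$ and $P_k=P_{k-1}-u_kzP_{\lambda(k)}$.

Let $\mathcal F$ be the convex set of functions $f(z)=\int(1-pz)^{-1}d\nu(p)$, where ν is a finitely supported probability measure on $[0,\infty)$.

We first show that, for $f\in\mathcal F$ and $l>0$, the function $1-lzf(z)$ has only positive zeros and its reciprocal lies in $\mathcal F$. In the variable $\xi=1/z$ it equals
$$\psi(\xi)=1-l\int(\xi-p)^{-1}d\nu(p).$$
This function increases between its poles. It has one zero between consecutive atoms of ν and one to the right of the last atom. By counting degrees, these zeros $\xi_i>0$ are all of its zeros. Thus, with $\gamma_i=1/\psi'(\xi_i)>0$,
$$\frac1\psi=1+\sum\frac{\gamma_i}{\xi-\xi_i}=\Big(1-\sum\frac{\gamma_i}{\xi_i}\Big)+\sum\frac{\gamma_i/\xi_i}{1-\xi_iz}.$$
The bracket equals $\lim_{\xi\uparrow0}1/\psi(\xi)\ge0$, so $1/\psi\in\mathcal F$.

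We now show by induction on $k$ that $P_k$ has only positive zeros and that $P_j/P_k\in\mathcal F$ for $\lambda(k)\le j\le k$. For $\lambda(k)\le j<k$ the recursion gives
$$\frac{P_k}{P_j}=1-z\sum_{i=j+1}^ku_i\frac{P_{\lambda(i)}}{P_j},\qquad\text{where }\lambda(j)\le\lambda(i)\le j .$$
By the induction hypothesis this has the form $1-lzf$. The preceding paragraph gives $P_j/P_k\in\mathcal F$, and the case $j=k-1$ locates the zeros of $P_k$.

Write $P_n=\prod(1-x_iz)$. Let $n_r$ be the measure of the triples with exactly $r$ tied pairs. The first three elementary symmetric functions of the $x_i$ are $a$, $\frac12(a^2-S_{[0,a]})$ and $n_0/6$. Also $a^3=\sum n_r$ and $3aS_{[0,a]}=\sum rn_r$. Newton's identities give
$$\sum x_i^2=S_{[0,a]},\qquad \sum x_i^3=n_3+\tfrac12n_2\le Q_{[0,a]}.$$

Finally, let cells $1,\dots,j$ make up $[0,a-l]$. Then $j\ge\lambda(n)$, so $P_j/P_n\in\mathcal F$. Comparing poles shows that its measure lives on $\{0,x_1,\dots,x_m\}$. Since $S_{[0,a]}-S_{[0,a-l]}=l^2+2w$, the power sums for $P_j$ and $P_n$ give
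$$P_j/P_n=\exp\big(lz+\tfrac12(l^2+2w)z^2+\cdots\big)=1+lz+(l^2+w)z^2+\cdots .$$
The coefficients of this series are the moments of the measure. ∎

### 3.4 From semiorders to lists

**Proposition 6.** For a semiorder on $[0,1]$, define $c\in[0,1]$ by $\int|d|=2ab$. There is a $c$-list with $p_2=S_{[0,1]}$ and $p_3\le Q_{[0,1]}$.

*Proof.* Choose $t$ such that $d\le0$ on $[0,t)$ and $d\ge0$ on $(t,1]$. For $v<t$ let $e(v)=(R(v)-t)_+$. Counting the untied pairs that straddle $t$ gives
$$\tfrac12\int|d|=t(1-t)-\int_0^te.$$
Hence $c$ is well defined, $a\le t\le b$, and
$$\int_0^te=\theta\theta',\qquad\text{where }\theta=t-a,\quad\theta'=b-t,\quad\theta+\theta'=c. \tag{5}$$
If $c=1$, all points are tied and the claim is trivial. If $c=0$, no ties straddle $t=\frac12$, and we apply Lemma 5 to each half. So let $0<c<1$, and make $a$, $t$, $b$ endpoints of cells.

**Step 1: $L(v)\le a$ for $v<t$, and $R(v)\ge b$ for $v>t$.** Suppose $L(t-)>a$. Then $d(t-)\le0$ gives $R(t-)<b$. All tied pairs straddling $t$ lie in $[L(t-),t]\times[t,R(t-)]$. This rectangle has area less than $\theta\theta'$, contradicting (5). The other assertion is symmetric.

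In particular, each of $[a,t]$ and $[t,b]$ consists of mutually tied points. Put $l(v)=a-L(v)$ for $v<t$, and $l(v)=R(v)-b$ for $v>t$. By (5),
$$S_{[0,1]}=S_{[0,a]}+S_{[b,1]}+c^2+2\int_a^bl. \tag{6}$$

**Step 2: counting triples.** For $v\in(a,t)$, let $w(v)$ be the area of the tied pairs $(x,y)$ with $x<L(v)<y<a$. Define $w$ symmetrically on $(t,b)$. We claim that
$$Q_{[0,1]}\ge Q_{[0,a]}+Q_{[b,1]}+c^3+3\int_a^b(l^2+w+cl). \tag{7}$$
Consider the triples counted by $Q_{[0,1]}$ that have at least two points in $[0,t]$. They split as follows.

| Position of the three points | Measure |
|---|---|
| all in $[0,a]$ | $Q_{[0,a]}$ |
| two in $[0,a]$, one in $[a,t]$ | $3\int_a^t(l^2+2w)$ |
| one in $[0,a]$, two in $[a,t]$ | at least $3\theta\int_a^tl$ |
| all in $[a,t]$ | $\theta^3$ |
| two in $[0,t]$, one in $[t,1]$ | at least $3\int_0^te\,(\theta+l)=3\theta^2\theta'+3\int_0^tel$ |

In the last row we counted only the triples in which the first listed point of $[0,t]$ is tied to both others.

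Let $l^*=l(a+)$. The points of $[a-l^*,a]$ are mutually tied, so $w\ge l(l^*-l)$ on $(a,t)$. The inequality $d\le0$ gives $e\le\theta'+l$. Also $l\ge l^*$ on $(0,a)$ and $l\le l^*$ on $(a,t)$. Therefore
$$l^*\theta\theta'-\int_0^tel=\int_0^te\,(l^*-l)\le\int_a^t(\theta'+l)(l^*-l)\le l^*\theta\theta'-\theta'\int_a^tl+\int_a^tw .$$
So $\int_0^tel+\int_a^tw\ge\theta'\int_a^tl$; this is trivial if $\theta=0$. The table therefore sums to at least
$$Q_{[0,a]}+\theta^3+3\theta^2\theta'+3\int_a^t(l^2+w+cl).$$
Adding the mirror-image bound proves (7).

**Step 3: passing to zeros.** Apply Lemma 5 to $[0,a]$ and to the reversal of $[b,1]$. This gives two lists $(x_i)$ and $(y_j)$, each with sum $a$. For each $v\in(a,b)$ it also gives a probability measure with moments $l(v)$ and $l(v)^2+w(v)$. Let ν be the average of these measures over $v\in(a,b)$. It is a probability measure on the entries of the two lists and one extra entry 0. By (6) and (7),
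$$S_{[0,1]}=\sum x_i^2+\sum y_j^2+c^2+2c\int z\,d\nu(z), \tag{8}$$
$$Q_{[0,1]}\ge\sum x_i^3+\sum y_j^3+c^3+3c\int(z^2+cz)\,d\nu(z). \tag{9}$$

**Step 4: removing ν.** Minimize the right side of (9) subject to (8). The variables are two nonnegative lists of the given lengths, each with sum $a$, and the probability vector ν. A minimum exists by compactness. For fixed lists this is a linear program in ν with two equality constraints. So we may assume that ν charges at most two entries.

If ν charges only one value, add $c$ to an entry with that value and take its list as the right list. The extra entry 0 may be put in either list. This gives the required $c$-list.

Otherwise ν gives weights $1-\kappa$ and $\kappa\in(0,1)$ to entries $z<z'$. Define $\alpha\ge\beta$ by
$$\alpha+\beta=z+z'+c,\qquad\alpha\beta=(1-\kappa)(z+c)z'+\kappa z(z'+c). \tag{10}$$
The product lies strictly between $z(z'+c)$ and $(z+c)z'$. Hence α and β are real, $\alpha>\beta>0$, and $\alpha>\max(z+c,z')$.

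The sums $\alpha^2+\beta^2$ and $\alpha^3+\beta^3$ are affine in κ. Checking $\kappa=0$ and $\kappa=1$ shows that they equal the total contributions of $z$, $z'$, $c$ and ν to (8) and (9).

If $z$ and $z'$ lie in the same list, or if $z=0$, replace them by α and β in the list of $z'$. That list now has sum $b$ and an entry $\alpha\ge c$, so we are done.

It remains to exclude the case where $z>0$ and $z,z'$ lie in different lists. Let $p$ be any other positive entry of either list. Every small change of $(\alpha,\beta,p)$ that preserves the sum and the sum of squares is feasible. Indeed, compensate the change of $p$ in whichever of $z,z'$ lies in the same list as $p$, and then solve (10) for κ. By the three-point rule and $\alpha>\beta$, we get $p=\alpha$. Summing the two lists now gives
$$z+k\alpha=a=z'+k'\alpha$$
for some integers $k,k'$. This is impossible, because $0<z<z'<\alpha$. ∎

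**Proof of Theorem 1(a).** Given a copula, Lemma 4 and Proposition 6 produce $c_n$-lists with $c_n\to c$, $\liminf p_2\ge S$ and $\limsup p_3\le Q$. Put $S_n=\max(c_n^2,\min(p_2,S))$. Then $S_n\to S$, and Lemma 3 gives $p_3\ge F(c_n,S_n)$. By lower semicontinuity, $Q\ge F(c,S)$. By (4), this bound is attained. ∎

## 4. Sorting

Put $K=I-D/2=\Delta/12$. Write the measure of a copula as $\mu_++\mu_-$, where $\mu_+$ is carried by $\{v\ge u\}$ and $\mu_-$ by $\{v\le u\}$. Let
$$K_\pm=(\mu_\pm\otimes\mu_\pm)\{u<u',\ v>v'\}.$$
Integrate the score $v-u$ against $\mu_+$. The result is $D/2$. Inversions within $\mu_+$ cancel, and in a mixed inversion the north-west point belongs to $\mu_+$. So the mixed inversions have mass $D/2$, and
$$K=K_++K_-. \tag{11}$$

Define the copula $C^\uparrow$ by replacing each $\mu_\pm$ with the comonotone coupling of its two marginals. By stochastic dominance, each part stays on its side of the diagonal. Hence
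$$C^\uparrow\ge C,\qquad D(C^\uparrow)=D(C),\qquad K(C^\uparrow)=0.$$

**Lemma 7.** $H(C)-H(C^\uparrow)\ge\frac43K(C)^2$.

*Proof.* Consider one part $\mu_\pm$, of mass $m_\pm>0$. Let $X,Y$ be its marginal quantile functions on $[0,m_\pm]$. The part is the image under $X\times Y$ of a measure γ on $[0,m_\pm]^2$ with Lebesgue marginals. Its contribution to $H(C)-H(C^\uparrow)$ is
$$\Lambda(X,Y)=2\int X(s)Y(s)\,ds-2\int X(s)Y(s')\,d\gamma(s,s').$$
The form Λ is bilinear. By the rearrangement inequality it is nonnegative on pairs of nondecreasing functions.

The marginals of $\mu_\pm$ have densities at most 1, so $X-\mathrm{id}$ and $Y-\mathrm{id}$ are nondecreasing. Thus
$$\Lambda(X,Y)\ge\Lambda(\mathrm{id},\mathrm{id})=\int(s-s')^2d\gamma\ge\frac{4K_\pm^2}{3m_\pm}.$$
The last step is the Durbin–Stuart inequality $H\ge\frac43I^2$, applied to γ rescaled to a copula. Add the two parts, and use (11) and Cauchy–Schwarz. ∎

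**Proof of Theorem 2.** Lemma 7 gives
$$\rho(C)\le\rho(C^\uparrow)-8K^2\le\bar\rho(\phi)-\Delta^2/18.$$
Sorting a copula that attains $\bar\rho(\phi)$ shows that the bound is attained when $\Delta=0$. This also proves the case $\Delta=0$ of Theorem 1(b).

For the other equality points, take the W-shuffle with $2nk$ equal blocks that exchanges the two halves of each consecutive group of $2k$ blocks. By (2) it has $D=\frac1{2n}$, $K=\frac1{4nk}$ and $H=D^2+\frac43K^2$. Since $\bar\rho=1-6D^2$ at this value of $D$, equality holds.

For the lower bound, Theorem 1(a) and continuity let us consider only $c$-lists $(x;y)$ without deficits. Let $e_r$ denote the elementary symmetric functions. By (4),
$$K=e_2(x)+e_2(y),\qquad \rho-\tfrac{3\tau-1}2=6e_3(x,y)\ge6\big(b\,e_2(x)+a\,e_2(y)\big)\ge6aK .$$
Equality holds for the lists $(a;\,y_1,b-y_1)$ with $\max(c,b/2)\le y_1\le b$. For these, $K=y_1(b-y_1)$ ranges over $[0,ac]$ if $c\ge\frac13$, and over $[0,b^2/4]$ otherwise. ∎

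**Lemma 8.** For fixed $(\phi,\tau)\in\mathbb T$, the attainable values of ρ form an interval.

*Proof.* The Bertino copula
$$C^\downarrow(u,v)=\min(u,v)-\min\{t-C(t,t):\ t\text{ between }u\text{ and }v\}$$
is the smallest copula with the same diagonal as $C$. Its Kendall's tau is $8\int_0^1C(t,t)\,dt-3=(4\phi-1)/3$; see [7].

Let $C_0$ and $C_1$ both have the given φ and τ, and put $C_\lambda=(1-\lambda)C_0+\lambda C_1$. Let $C_{\lambda,s}$, $0\le s\le1$, be the polygonal path from $C_\lambda^\downarrow$ through $C_\lambda$ to $C_\lambda^\uparrow$. This family is jointly continuous in $(\lambda,s)$ and has constant footrule.

For each λ, Kendall's tau increases along the path from $(4\phi-1)/3$ to $(2\phi+1)/3$. So the set $\{(\lambda,s):\tau(C_{\lambda,s})=\tau\}$ is compact, and its fibre over each λ is a nonempty interval. It is therefore connected. Its image under ρ is an interval containing $\rho(C_0)$ and $\rho(C_1)$. ∎

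## 5. The upper boundary

Fix a point of $\mathbb T$ with values $I_0$, $D_0$ and $K_0=\Delta/12>0$. Let
$$h=\min\{H(C):\ I(C)=I_0,\ D(C)\ge D_0\}. \tag{12}$$
To finish the proof of Theorem 1, we show that $h$ is attained by a W-shuffle with at most $2000/\Delta$ blocks and with $D=D_0$.

**Lemma 9.** If a copula has $I\ge I_0$ and $D\ge D_0$, then $H\ge h+\frac23K_0(I-I_0)$.

*Proof.* Shrink the copula into $[0,s]^2$ and put the remaining mass on the diagonal. This turns $(I,D,H)$ into $(s^2I,s^2D,s^3H)$. It lowers $H$ by at least $\frac43I^2(1-s^2)$, which is at least $\frac23K_0$ times the decrease of $I$. We may therefore assume $I=I_0$ or $D=D_0$.

The first case is trivial. In the second, $K\ge K_0$. Choose λ so that $(1-\lambda)C+\lambda C^\uparrow$ has $K$-value $K_0$. By (11), $K_0\ge(1-\lambda)^2K$, so $\lambda\ge(K-K_0)/(2K)$. By Lemma 7, this mixing lowers $H$ by at least
$$\tfrac23K(K-K_0)\ge\tfrac23K_0(I-I_0).\qquad∎$$

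### 5.1 Changing the weights

Give a pair of points the sign $+1$ if it is inverted and $-1$ otherwise. Let $T$ be the expected product of the three signs in a random triple. At least two of three signs $x,y,z$ are positive exactly when $x+y+z-xyz=2$; otherwise this expression is $-2$. So (3) gives
$$T=12(I-H)-1 .$$

In a W-shuffle, call two distinct blocks *adjacent* if they are inverted. Put $s_{ij}=1$ if $i=j$ or if $i,j$ are adjacent, and $s_{ij}=-1$ otherwise. Then
$$4I-1=\sum s_{ij}u_iu_j,\qquad T=\sum s_{ij}s_{jk}s_{ik}u_iu_ju_k .$$
Call a set of blocks *balanced* if it is a clique, or a union of two cliques with no edges between them. On such a set $s_{ij}=\sigma_i\sigma_j$ for suitable signs $\sigma_i$. If δ is supported on a balanced set and $\sum\delta_i=0$, then expanding gives
$$\begin{aligned}
I(u+\delta)&=I(u)+\nabla I\cdot\delta+\tfrac14\Big(\sum_i\sigma_i\delta_i\Big)^2,\\
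T(u+\delta)&=T(u)+\nabla T\cdot\delta+3\sum_ku_k\Big(\sum_i\sigma_is_{ik}\delta_i\Big)^2 .
\end{aligned}\tag{13}$$
The idea of changing weights along such sets comes from [13].

**Lemma 10.** Let $\varepsilon>0$. Every W-shuffle can be replaced by one with at most $96/\varepsilon+18$ blocks whose values satisfy
$$I'\ge I,\qquad D'\ge D,\qquad H'\le H+\varepsilon(I'-I).$$

*Proof.* Split each block that crosses the diagonal at its crossing point. Colour the blocks above the diagonal red and the others blue, and keep these colours throughout. Put $\Gamma=2\sum_{i\text{ red}}u_id_i$. Initially $\Gamma=D$, and for all weights $\Gamma\le D$. The red–red terms in Γ cancel, so Γ is linear in the weights of either colour.

Given four blocks of one colour, choose $\delta\ne0$ supported on them with
$$\sum\delta_i=0,\qquad\nabla\Gamma\cdot\delta=0,\qquad\nabla I\cdot\delta=0,\qquad\nabla H\cdot\delta\le0 .$$
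Scale δ so that $u+\delta\ge0$ and one weight vanishes. This move removes a block and preserves Γ. We use it in two situations.

*(i) The four blocks form a clique.* By (13), $I$ is unchanged and $H$ does not increase.

*(ii) They are pairwise non-adjacent, and their bounding rectangle has width plus height $\ell\le\varepsilon/2$.* By (2), $I$ increases by $\frac12|\delta|^2$.

Let $m$ be the total weight of the four blocks. Their own $d_i$ do not change. For any other block $k$, the change of $d_k$ is, up to sign, the sum of $\delta_i$ over its neighbours among the four. The square of this change is at most $|\delta|^2$. The change is zero unless $k$ lies in the horizontal or vertical strip spanned by the rectangle, and such blocks $k$ have total weight at most $\ell-2m$. So $H$ increases by at most
$$(\ell-2m)|\delta|^2+\sum\delta_i^2(u_i+\delta_i/3)\le\ell|\delta|^2\le\varepsilon\cdot\tfrac12|\delta|^2 .$$

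Repeat until neither situation occurs. Each colour then has no decreasing sequence of four blocks, so it is a union of three increasing sequences. Divide each sequence into groups of four consecutive blocks, leaving at most three over. The bounding rectangles of the groups have non-overlapping projections, so their values of $\ell$ sum to at most 2. Each value exceeds $\varepsilon/2$. Hence each of the six sequences has at most $16/\varepsilon+3$ blocks. ∎

Take $\varepsilon=\frac35K_0=\Delta/20$. Since $\Delta\le3$, we have $96/\varepsilon+18\le N:=2000/\Delta$. Apply Lemma 10 to W-shuffles converging to a minimizer of (12), and pass to a convergent subsequence. The limit is a W-shuffle with at most $N$ blocks and
$$I\ge I_0,\qquad D\ge D_0,\qquad H\le h+\varepsilon(I-I_0).$$
Since $\varepsilon<\frac23K_0$, Lemma 9 forces $I=I_0$ and $H=h$.

### 5.2 Attaining the prescribed footrule

**Lemma 11.** Some W-shuffle with at most $N$ blocks attains (12) and has $D=D_0$.

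*Proof.* Suppose not, and take a minimizing W-shuffle with the fewest blocks. It has $D>D_0$. So it is a local maximizer of $T$ among all copulas with $I=I_0$.

*The adjacency graph has no triangle and no induced pair of disjoint edges.* Either configuration is balanced and supports some $\delta\neq0$ with
$$\sum\delta_i=\sum\sigma_i\delta_i=\nabla I\cdot\delta=0.$$
By (13), $I$ is constant and $H$ is concave along δ. Move in a direction in which $H$ does not increase, until a weight vanishes or $D=D_0$. Both outcomes are contradictions.

The graph has an edge, since otherwise $D=I=I_0\le D_0$. Its connected components occupy squares along the diagonal, and $I$ and $H$ are additive over them. Rescale a component that contains an edge to the unit square. It is again a local maximizer of $T$ for its value of $I$. It has at least three blocks, since two could be merged into one. From now on we work with this component, and $u$ denotes its weights.

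*Structure of the component.* Let $A$ be the set of blocks with a south-east neighbour, and $B$ the set of blocks with a north-west neighbour. As there is no triangle, $A$ and $B$ are disjoint increasing sequences. The first and last blocks of $A$ are the leftmost and the highest block. The first and last blocks of $B$ are the lowest and the rightmost block.

The leftmost block is adjacent to the lowest, and the highest is adjacent to the rightmost. There is no induced pair of disjoint edges. So the leftmost is adjacent to the rightmost, or the highest is adjacent to the lowest. Call such a pair $i\in A$, $i'\in B$. Then $i$ is adjacent to all of $B$, and $i'$ is adjacent to all of $A$.

*$I$ can be lowered without changing $T$.* One of $i,i'$, together with its neighbours, has weight $m>\frac12$. This block touches a side of the unit square. Rotate one coordinate modulo 1 so that a small mass η of the block passes to the opposite side. This flips exactly the signs between moved and unmoved points. So $T$ is unchanged, while $I$ changes by $\eta(1-2m+\eta)<0$.

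The same works uniformly for nearby weights. It therefore suffices to find weights $u'$ arbitrarily close to $u$ with
$$I(u')\ge I(u),\qquad T(u')>T(u). \tag{14}$$
A small rotation then restores $I$ and contradicts local maximality. By symmetry, we may assume that $A$ contains a block $j\ne i$.

*Case 1: $j$ is adjacent to all of $B$.* Move a little weight from the lighter of $i,j$ to the heavier. By (2), $I$ rises by some $\eta>0$, and $H$ rises by $(u_i+u_j)\eta<\eta$. This gives (14).

*Case 2: $j$ is not adjacent to some $k\in B$.* The set $\{i,k,j\}$ is balanced, with signs $(1,1,-1)$. Choose a small $\delta\ne0$ supported on it whose entries sum to zero, with $\nabla I\cdot\delta=0$ and $\nabla T\cdot\delta\ge0$. By (13), $I$ rises by $\delta_j^2$. Keeping only the term of block $i'$ in (13), we see that $T$ rises by at least $12u_{i'}\delta_i^2$.

If $\delta_i\ne0$, this gives (14). If $\delta_i=0$, then $\delta_j\ne0$, so $I$ rises strictly and $T$ does not fall. By (13), $T$ is strictly convex under transfers of weight between $i$ and $j$, because they have the common neighbour $i'$. A further, much smaller transfer in a suitable direction gives (14). ∎

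This proves Theorem 1(b). Together with part (a) and Lemma 8, it completes the proof of Theorem 1.
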